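\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\gf}{\mathcal{GF}}
\newcommand{\ugf}{\mathcal{UGF}}
\newcommand{\ugfone}{\mathcal{UGF}_1}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Short Proofs for Uniform Guarded Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Jaakkola's theorem that the uniform one-dimensional guarded fragment has the Craig interpolation property. In place of compactness, saturated models and bisimulations, it uses the fact that a descending chain of finite sets stabilizes, together with one gluing lemma. The same lemma gives models of exponential size for the whole uniform guarded fragment, and hence also a short proof that its satisfiability problem is in \textsc{NExpTime}.
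\end{abstract}

\section{Introduction}

In the guarded fragment $\gf$ of Andr\'eka, van Benthem and N\'emeti \cite{ABN}, quantifiers range only over tuples that satisfy a given atom. The fragment inherits much of the good behaviour of modal logic, including decidability \cite{Gradel}. It does not inherit the Craig interpolation property (CIP), which asks that every entailment pass through a sentence in the common vocabulary of its two sides. Hoogland and Marx \cite{HM} showed that CIP fails for $\gf$ but holds for its two-variable fragment. For extensions of $\gf$ with CIP, see \cite{CC}.

Jaakkola \cite{J} carried the positive result over to relations of arbitrary arity, using the restrictions of \emph{uniformity} and \emph{one-dimensionality} due to Hella and Kuusisto \cite{HK}. He proved that the uniform one-dimensional guarded fragment $\ugfone$ has CIP. His proof, the only one we know of, develops a notion of bisimulation, obtains two equivalent models by compactness, and makes them bisimilar by passing to $\omega$-saturated extensions. It then forms an amalgam inside their product and checks that both projections give bisimulations. With a normal form and two further model constructions, the same paper shows that satisfiability for the uniform guarded fragment $\ugf$ is in \textsc{NExpTime}, matching a lower bound of Kiero\'nski \cite{K}.

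Here we derive both theorems from one lemma, which glues star-shaped structures into a model. For interpolation, we take two sentences in normal form and consider pairs of elements, one from a model of each sentence, that agree on all formulas of depth $n$ in the common vocabulary. Let $P_n$ be the set of joint $1$-types of such pairs. These sets are finite and decrease with $n$, so $P_n=P_{n+1}$ for some $n$. If this set is empty, we can read off an interpolant. Otherwise each of its types comes from a pair that agrees to depth $n+1$. The neighbours of such a pair can be matched to depth $n$, so their types lie in $P_n$ again, and the lemma yields a common model of the two sentences.

The shorter proofs also give more. Interpolants can be chosen of exponential quantifier depth, and $\ugf$ has the exponential model property, as conjectured in \cite{J}.

Several ingredients are borrowed. The normal form is a variant of those in \cite{K,J}. Our stars are modelled on the satisfiability witnesses of \cite{J}. We glue them by the three-layer scheme of Gr\"adel, Kolaitis and Vardi \cite{GKV}, which Kiero\'nski \cite{K} applied to one-dimensional $\gf$. The case distinction on whether a set is live in the common vocabulary comes from the amalgams of \cite{HM,J}. Finally, the chain $(P_n)$ is a semantic counterpart of interpolation by type elimination, developed for guarded logics by Benedikt, ten Cate and Vanden Boom \cite{BCV}; see also \cite{BCI,JKW}. That method specifies rules for discarding pairs of types and builds an interpolant for each application of a rule. Defining $P_n$ directly from models spares us both steps.

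Section \ref{sec:prelim} fixes the definitions and the normal form, and Section \ref{sec:stars} proves the gluing lemma. Interpolation is treated in Section \ref{sec:cip} and complexity in Section \ref{sec:complexity}. The only result that we use without proof is Kiero\'nski's lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vocabularies are finite and consist of relation symbols of positive arity. Structures $\fA,\fB,\dots$ have non-empty domains $A,B,\dots$. We write $[\ov a]$ for the set of entries of a tuple $\ov a$. A \emph{fact} of $\fA$ is an expression $R(\ov a)$ with $\ov a\in R^{\fA}$, and its \emph{support} is $[\ov a]$.

\subsection{Types and tables}

The \emph{type} (or $1$-type) $\tp(a)$ of an element $a$ is the set of symbols $R$ for which $R(a,\dots,a)$ is a fact. The \emph{table} of a finite set $X\subseteq A$ consists of the facts whose support is either $X$ itself or a one-element subset of $X$ (cf.\ \cite{KK}). Two sets \emph{have the same table} if a bijection between them carries one table onto the other. A set is \emph{live} if it is a singleton or the support of a fact. We speak of $\sigma$-tables and $\sigma$-live sets when only the symbols in $\sigma$ are taken into account.

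\subsection{Syntax and interpolation}

Atoms have the form $R(\ov x)$ or $x=y$. The formulas of $\gf$ are built from atoms by Boolean connectives and by forming the \emph{quantified formulas}
\[\exists\ov y\,(\alpha\land\beta)\qquad\text{and}\qquad\forall\ov y\,(\alpha\to\beta),\]
where the \emph{guard} $\alpha$ is an atom containing $\ov y$ and all free variables of $\beta$. A block of quantifiers counts as a single operator. We admit $\top$ and $\bot$, which are in any case definable by $\forall x\,(x=x\to x=x)$ and its negation.

\begin{definition}
A formula of $\gf$ is \emph{one-dimensional} if each of its quantified subformulas has at most one free variable. It is \emph{uniform} if each of its subformulas $\theta$ is a Boolean combination of equalities, of formulas with at most one free variable, and of atoms and quantified formulas with exactly the same free variables as $\theta$. The uniform formulas make up $\ugf$, and the uniform one-dimensional formulas make up $\ugfone$.
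\end{definition}

The following observation will be used throughout.

\begin{remark}\label{rem:local}
Let $\alpha$ be a guard for a quantifier-free $\beta$, with $\alpha\land\beta$ uniform, and let $\ov a$ be a tuple of values for the variables of $\alpha$. If $\alpha(\ov a)$ holds, then $[\ov a]$ is live. Moreover, every relational atom of $\alpha\land\beta$ contains either one variable or all of them. Hence any table-preserving bijection from $[\ov a]$ to another set preserves the truth values of $\alpha(\ov a)$ and $\beta(\ov a)$. The entries of $\ov a$ need not be distinct.
\end{remark}

As in \cite{J}, interpolation is a property of sentences.

\begin{definition}
A logic $\mathcal L$ has \emph{CIP} if, whenever $\varphi\models\psi$ for sentences $\varphi,\psi\in\mathcal L$, there is a sentence $\chi\in\mathcal L$ such that $\varphi\models\chi\models\psi$ and every relation symbol of $\chi$ occurs in both $\varphi$ and $\psi$.
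\end{definition}

\subsection{Normal form}

A sentence is in \emph{normal form} if it is a conjunction of sentences $\exists x\,R(x)$ and of \emph{existential} and \emph{universal requirements}
\[\forall\ov x\,\bigl(\gamma(\ov x)\to\exists\ov y\,(\alpha(\ov x,\ov y)\land\beta)\bigr),\qquad
\forall\ov x\,\bigl(\gamma(\ov x)\to\forall\ov y\,(\alpha(\ov x,\ov y)\to\beta)\bigr).\]
Here $\gamma$ and $\alpha$ are atoms with exactly the displayed variables, $\ov x$ is non-empty, $\ov y$ may be empty, and $\alpha,\beta$ are as in Remark \ref{rem:local}. We call the normal form \emph{one-dimensional} if $\ov x$ is always a single variable.

An existential requirement asks that each tuple $\ov a$ satisfying $\gamma$ have a \emph{witness}, that is, a tuple $\ov d$ such that $\ov a\ov d$ satisfies $\alpha\land\beta$. A universal requirement asks that there be no \emph{violation}, that is, no tuple $\ov a\ov d$ satisfying $\gamma\land\alpha\land\neg\beta$.

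\begin{lemma}\label{lem:nf}
For every sentence $\varphi\in\ugf$ there are finitely many sentences $\Phi_i$ in normal form, each of length polynomial in $|\varphi|$, such that a structure satisfies $\varphi$ if and only if some expansion of it by fresh symbols satisfies some $\Phi_i$. If $\varphi$ is one-dimensional, then so are the $\Phi_i$.
\end{lemma}

\begin{proof}
Push negations down to the atoms, and take an innermost quantified subformula $\theta$. If $\theta$ has free variables $\ov x$, replace it by $R(\ov x)$ with $R$ fresh, and set aside the conjunct $\forall\ov x\,(R(\ov x)\to\theta)$. If $\theta$ is a sentence, split into two cases: replace it by $\bot$, or replace it by $\top$ and set aside the conjunct $\theta$. As $\theta$ occurs positively, the new sentence and conjunct together imply the old sentence. Conversely, in a model of the old sentence we can interpret $R$ by $\theta$, or follow the case given by the truth value of $\theta$. The replacement has the same free variables as $\theta$, so uniformity and one-dimensionality are preserved.

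Repeat until only a Boolean combination of $\top$ and $\bot$ remains. Each case in which it is true gives one $\Phi_i$, consisting of the conjuncts set aside. Among these, the sentences $\theta$ still have to be put into shape. Rewrite a universal one, $\forall x\,\theta'(x)$, as $\forall x\,(x=x\to\theta'(x))$. Replace an existential one, $\exists x\,\theta'(x)$, by $\exists x\,R(x)\land\forall x\,(R(x)\to\theta'(x))$ with $R$ fresh. \qed
\end{proof}

\section{Stars for $\ugf$}\label{sec:stars}

To satisfy a sentence $\Phi$ in normal form, it is enough to meet its requirements around one element of each type. The next definition makes this precise.

\begin{definition}
A \emph{star} for $\Phi$ is a structure with a distinguished element $c$, its \emph{centre}, such that
\begin{description}
\item[(S1)] every live set with more than one element contains $c$;
\item[(S2)] no universal requirement of $\Phi$ has a violation;
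\item[(S3)] for each existential requirement of $\Phi$, every tuple that contains $c$ and satisfies $\gamma$ has a witness.
\end{description}
A non-empty set $P$ of types is \emph{closed} for $\Phi$ if every $\pi\in P$ is the type of the centre of a star $\fS_\pi$ for $\Phi$ that realizes only types from $P$, and for every conjunct $\exists x\,R(x)$ of $\Phi$ some type in $P$ contains $R$.
\end{definition}

\begin{lemma}\label{lem:glue}
If $P$ is closed for $\Phi$, then $\Phi$ has a model of cardinality $3\sum_{\pi\in P}|S_\pi|$.
\end{lemma}

\begin{proof}
Let $W$ be the disjoint union of the sets $S_\pi$, and let $U=\mathbb Z_3\times W$. We call $\{j\}\times W$ the $j$th layer. For $u=(j,w)\in U$, let $\pi$ be the type of $w$ in its own star, and define an injection $e_u\colon S_\pi\to U$ by sending the centre to $u$ and every other element $s$ to $(j+1,s)$. Let $\fU$ be the structure on $U$ whose facts are the images of the facts of the stars under all the maps $e_u$.

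Each $e_u$ is an embedding: the maps $e_v$ with $v\neq u$ add no further fact inside its range. For facts with one-element support, this holds because everything mapped to a point $(i,w)$ has the type of $w$. By (S1), any other fact contributed by $e_v$ involves both $v$ and an element of the layer after that of $v$. If $u$ is in layer $j$ and $v\neq u$ is in the range of $e_u$, then $v$ is in layer $j+1$. The fact therefore meets layer $j+2$, which the range of $e_u$ does not.

By (S1) again, every live set $X$ of $\fU$ lies in the range of $e_u$ for some $u\in X$. The entries of a violation form a live set, so a violation in $\fU$ would pull back to a star, contradicting (S2). Likewise, a tuple satisfying the atom $\gamma$ of an existential requirement pulls back to a tuple containing the centre of a star. That tuple has a witness by (S3), and its image is a witness in $\fU$. Finally, $\fU$ realizes every type in $P$, so it satisfies the conjuncts $\exists x\,R(x)$. \qed
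\end{proof}

\section{$\ugfone$ has CIP}\label{sec:cip}

Let $\Phi$ and $\Psi$ be one-dimensional normal forms over vocabularies $\sigma$ and $\tau$, and put $\rho=\sigma\cap\tau$. Let $L_n$ be the set of $\ugfone$-formulas over $\rho$ that have no free variable other than $x$ and in which quantifier blocks are nested to depth at most $n$. For elements $a$ of $\fA$ and $b$ of $\fB$, we write $a\equiv_n b$ if they satisfy the same formulas of $L_n$. In that case $\tp(a)$ and $\tp(b)$ agree on $\rho$.

A guard over $\rho$ has a bounded number of variables, so by induction on $n$ the set $L_n$ is finite up to equivalence. Hence the $\equiv_n$-class of $a$ is defined, in all structures at once, by a single formula $\delta^n_a(x)\in L_n$, namely the conjunction of the formulas of $L_n$ true of $a$. These formulas give the usual Ehrenfeucht--Fra\"iss\'e step.

\begin{lemma}\label{lem:step}
Let $a\equiv_{n+1}b$, and let $X\subseteq A$ be a finite set containing $a$. There is a map $f\colon X\to B$ with $f(a)=b$ and $d\equiv_n f(d)$ for all $d\in X$. If $X$ is $\rho$-live, then $f$ can be chosen to be injective and to carry the $\rho$-table of $X$ onto that of $f(X)$.
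\end{lemma}

\begin{proof}
For $d\in X\setminus\{a\}$, the sentence $\exists x\,(x=x\land\delta^n_d(x))\in L_{n+1}$ holds in $\fA$. Hence it holds in $\fB$, and this provides $f(d)$.

Now let $X$ be $\rho$-live, with distinct elements $a=a_1,\dots,a_k$; we may assume $k>1$. Let $\lambda$ be the conjunction of the relational $\rho$-literals that have exactly the variables $x=x_1,\dots,x_k$ and are true of $(a_1,\dots,a_k)$. As $X$ is $\rho$-live, one of them is an atom $\alpha$. The formula
\[\exists x_2\dots\exists x_k\,\Bigl(\alpha\land\lambda\land\bigwedge_{i<j}x_i\neq x_j\land\bigwedge_i\delta^n_{a_i}(x_i)\Bigr)\]
belongs to $L_{n+1}$ and is true of $a$, hence of $b$. Let $f(a_i)$ be the value of $x_i$ in a satisfying tuple that starts with $b$. \qed
\end{proof}

We come to the main step. Define sets of types over $\sigma\cup\tau$ by
\[P_n=\{\tp(a)\cup\tp(b)\mid \fA\models\Phi,\ \fB\models\Psi,\ a\in A,\ b\in B,\ a\equiv_n b\},\]
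where $\fA$ ranges over all $\sigma$-structures and $\fB$ over all $\tau$-structures.

\begin{lemma}\label{lem:stable}
If $P_n=P_{n+1}\neq\emptyset$, then $P_n$ is closed for $\Phi\land\Psi$.
\end{lemma}

\begin{proof}
Let $\pi\in P_n$. Since $\pi\in P_{n+1}$, we have $\pi=\tp(a)\cup\tp(b)$ for some elements $a\equiv_{n+1}b$ of models $\fA\models\Phi$ and $\fB\models\Psi$.

We build a star, possibly infinite, around an element $c$ of type $\pi$. For each live set $X\supsetneq\{a\}$ of $\fA$, take $f$ from Lemma \ref{lem:step} and attach a \emph{petal}: a copy of $X$ in which $c$ stands for $a$ and all other elements are new. Give the copy of $d\in X$ the type $\tp(d)\cup\tp(f(d))$, which belongs to $P_n$. Copy to the petal the facts of $\fA$ with support $X$. If $X$ is $\rho$-live, also copy, along $f$, the facts of $\fB$ with support $f(X)$. Then:
\begin{quote}
$(*)$\quad The petal has the same $\sigma$-table as $X$. If it is $\tau$-live, then it has the same $\tau$-table as $f(X)$.
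\end{quote}
Indeed, if $X$ is $\rho$-live, the two tables agree on $\rho$ by the choice of $f$. If it is not, no fact with support $X$ uses a symbol of $\tau$, so the petal is not $\tau$-live. Attach petals for the live sets $Y\supsetneq\{b\}$ of $\fB$ in the same way, with the two sides exchanged, and add no other facts.

Condition (S1) holds by construction. By symmetry it suffices to check the remaining conditions for the conjuncts of $\Phi$. By $(*)$, its mirror image and the choice of types, every $\sigma$-live set of the star has the same $\sigma$-table as a subset of $\fA$. The entries of a violation form such a set. Since $\gamma$ has only one variable, Remark \ref{rem:local} would transfer the violation to $\fA$, which is impossible. This proves (S2).

For (S3), suppose that $\gamma(c)$ holds. Then so does $\gamma(a)$, and $a$ has a witness $\ov d$ in $\fA$. The set $X=[a\ov d]$ is live. Its petal, or $\{c\}$ if $X=\{a\}$, has the same $\sigma$-table as $X$, so the copy of $\ov d$ is a witness for $c$.

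Finally, for a conjunct $\exists x\,R(x)$ of $\Phi$, choose $d\in R^{\fA}$. Lemma \ref{lem:step}, applied to $\{a,d\}$, gives a type $\tp(d)\cup\tp(f(d))\in P_n$ containing $R$. \qed
\end{proof}

\begin{theorem}\label{thm:cip}
Every entailment between sentences of $\ugfone$ has a Craig interpolant in $\ugfone$.
\end{theorem}

\begin{proof}
Let $\varphi\models\psi$. Apply Lemma \ref{lem:nf} to $\varphi$ and to $\neg\psi$, with different fresh symbols on the two sides, to obtain normal forms $\Phi_i$ over $\sigma$ and $\Psi_j$ over $\tau$. Then $\rho=\sigma\cap\tau$ consists of the symbols common to $\varphi$ and $\psi$, and every $\Phi_i\land\Psi_j$ is unsatisfiable.

Fix $i$ and $j$, and form the sets $P_0\supseteq P_1\supseteq\cdots$ for $\Phi_i$ and $\Psi_j$. They are finite, so $P_n=P_{n+1}$ for some $n$. By Lemmas \ref{lem:stable} and \ref{lem:glue}, $P_n$ must be empty. Put
\[\chi_{ij}=\exists x\,\Bigl(x=x\land\bigvee_a\delta^n_a(x)\Bigr),\]
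where $a$ ranges over the elements of all models of $\Phi_i$. Up to equivalence the disjunction is finite. Clearly $\Phi_i\models\chi_{ij}$, and $P_n=\emptyset$ says that $\Psi_j\models\neg\chi_{ij}$.

Let $\chi=\bigvee_i\bigwedge_j\chi_{ij}$, a sentence of $\ugfone$ over $\rho$. A model of $\varphi$ expands to a model of some $\Phi_i$, so it satisfies $\chi$. A model of $\neg\psi$ expands to a model of some $\Psi_j$, so it falsifies $\chi$. Thus $\varphi\models\chi\models\psi$. \qed
\end{proof}

\begin{remark}
We can take $n\leq|P_0|\leq2^{|\sigma\cup\tau|}$, and Lemma \ref{lem:nf} needs at most one fresh symbol for each quantifier block. Hence $\chi$ has depth $2^{O(|\varphi|+|\psi|)}$.
\end{remark}

\section{Complexity of $\ugf$}\label{sec:complexity}

Lemma \ref{lem:glue} does not assume one-dimensionality. To obtain small models for all of $\ugf$, we therefore only have to cut small stars out of a given model.

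\begin{lemma}\label{lem:small}
A satisfiable sentence $\Phi$ in normal form, of length $\ell$, has a model with at most $3\cdot2^\ell\cdot\ell^{\ell^2+1}$ elements.
\end{lemma}

\begin{proof}
Let $\fA$ be a model of $\Phi$ over the vocabulary of $\Phi$, and let $P$ be the set of types realized in $\fA$. Then $|P|\leq2^\ell$, and $P$ meets the condition on the conjuncts $\exists x\,R(x)$. For each existential requirement and each tuple $\ov a$ satisfying its atom $\gamma$, fix a witness $\ov d$ and call $[\ov a\ov d]$ a \emph{successor} of $[\ov a]$.

Given $\pi\in P$, pick $c\in A$ of type $\pi$. Let $F$ be the least family of sets that contains $\{c\}$ and is closed under successors. Every member of $F$ has at most $\ell$ elements, and hence at most $\ell^{\ell+1}$ successors. Since a successor of $X$ includes $X$, every member contains $c$ and can be reached from $\{c\}$ in fewer than $\ell$ steps. Thus $|F|\leq\ell\cdot\ell^{(\ell+1)(\ell-1)}=\ell^{\ell^2}$.

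Let $\fS_\pi$ have domain $\bigcup F$, and keep those facts of $\fA$ on this domain whose support is a singleton or a member of $F$. Singletons and members of $F$ retain their tables, and no other set is live. This gives (S1) and shows that all types of $\fS_\pi$ lie in $P$. A violation in $\fS_\pi$ would also be one in $\fA$: the atom $\gamma$ transfers because we have only deleted facts, and $\alpha\land\neg\beta$ transfers by Remark \ref{rem:local}. This gives (S2). For (S3), let $\ov a$ contain $c$ and satisfy $\gamma$ in $\fS_\pi$. Then $[\ov a]\in F$, so $[\ov a\ov d]\in F$ for the witness $\ov d$ fixed above, and $\ov d$ remains a witness in $\fS_\pi$.

So $P$ is closed, with stars of size at most $\ell\,|F|$, and Lemma \ref{lem:glue} applies. \qed
\end{proof}

\begin{theorem}\label{thm:complexity}
Every satisfiable sentence $\varphi\in\ugf$ has a model of size $2^{|\varphi|^{O(1)}}$. Satisfiability for $\ugf$ is \textsc{NExpTime}-complete.
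\end{theorem}

\begin{proof}
The first claim follows from Lemmas \ref{lem:nf} and \ref{lem:small}. To decide satisfiability, guess a structure with at most $N=2^{|\varphi|^{O(1)}}$ elements and evaluate $\varphi$ in it by exhaustive search. Both steps take time $N^{O(|\varphi|)}$, which is still exponential. For the lower bound, Kiero\'nski \cite{K} proved that satisfiability is \textsc{NExpTime}-hard already for sentences of $\ugfone$. \qed
\end{proof}

\section{Conclusions}

Both theorems of \cite{J} come down to finding a closed set of types. For small models it is the set of types realized in a model. For interpolation it is the set at which the chain $(P_n)$ first repeats.

Our argument bounds the depth of an interpolant, but it gives no useful bound on its length, because $\delta^n_a$ records everything expressible at depth $n$. It would be interesting to determine the optimal length of interpolants for $\ugfone$, perhaps with the methods of \cite{BCV}.

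\begin{thebibliography}{99}

\bibitem{ABN}
Andr\'eka, H., van Benthem, J., N\'emeti, I.: Modal languages and bounded fragments of predicate logic. Journal of Philosophical Logic \textbf{27}(3), 217--274 (1998)

\bibitem{BCV}
Benedikt, M., ten Cate, B., Vanden Boom, M.: Effective interpolation and preservation in guarded logics. ACM Transactions on Computational Logic \textbf{17}(2) (2016)

\bibitem{BCI}
Bezhanishvili, N., ten Cate, B., Iemhoff, R.: Six proofs of interpolation for the modal logic K. arXiv:2510.16398 (2025)

\bibitem{CC}
ten Cate, B., Comer, J.: Craig interpolation for decidable first-order fragments. Logical Methods in Computer Science \textbf{21}(3), 22:1--22:23 (2025)

\bibitem{Gradel}
Gr\"adel, E.: On the restraining power of guards. Journal of Symbolic Logic \textbf{64}(4), 1719--1742 (1999)

\bibitem{GKV}
Gr\"adel, E., Kolaitis, P.G., Vardi, M.Y.: On the decision problem for two-variable first-order logic. Bulletin of Symbolic Logic \textbf{3}(1), 53--69 (1997)

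\bibitem{HK}
Hella, L., Kuusisto, A.: One-dimensional fragment of first-order logic. In: Advances in Modal Logic, vol.~10 (2014). arXiv:1404.4004

\bibitem{HM}
Hoogland, E., Marx, M.: Interpolation and definability in guarded fragments. Studia Logica \textbf{70}(3), 373--409 (2002)

\bibitem{J}
Jaakkola, R.: Uniform guarded fragments. In: FoSSaCS 2022. LNCS, vol.~13242, pp. 409--427. Springer (2022). arXiv:2110.03821

\bibitem{JKW}
Jung, J.C., Ko{\l}odziejski, J., Wolter, F.: Computation and size of interpolants for hybrid modal logics. arXiv:2602.15821 (2026)

\bibitem{K}
Kiero\'nski, E.: One-dimensional guarded fragments. In: MFCS 2019. LIPIcs, vol.~138 (2019). arXiv:1904.04572

\bibitem{KK}
Kiero\'nski, E., Kuusisto, A.: Complexity and expressivity of uniform one-dimensional fragment with equality. In: MFCS 2014. Springer (2014). arXiv:1409.0731

\end{thebibliography}

\end{document}
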